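# Exact many-body limit and orthogonality catastrophe for impurities in the strongly repulsive trapped Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongly repulsive one-dimensional Fermi gas in a harmonic trap is described remarkably well by the ansatz of Levinsen, Massignan, Bruun and Parish, but its accuracy at large particle number has been inferred by extrapolation. Here we solve the many-body limit for any fixed number $M$ of impurities among $N$ majority fermions. We give a closed-form wavefunction whose overlap with the exact ground state tends to one. The overlap of the earlier ansatz tends instead to $(0.999906\ldots)^{M^2}$. We then prove that the squared overlap with the non-interacting ground state behaves as $c_MN^{-M(M+1)/4}$, with an explicit constant $c_M$. The orthogonality exponent is thus not additive in the number of impurities. For one impurity the quasiparticle residue is $0.917\ldots/\sqrt N$, and we also obtain the limiting weight of each radio-frequency sideband.

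---

Experiments can assemble a one-dimensional Fermi sea around an impurity one atom at a time [1]. Near the Tonks–Girardeau (TG) limit of infinite repulsion, the trapped gas reduces to a Heisenberg chain with site-dependent exchange constants [2,3]. Levinsen et al. [4] proposed an ansatz that amounts to a parabolic profile for these constants. From calculations with one impurity and $N\le8$, they extrapolated a ground-state overlap of about $0.9999$ and fitted the residue by $0.89/\sqrt{N+1}$.

The ansatz has since been extended to more components [5]. The exact exchange constants can be computed for several tens of particles [6,7], and they have been compared with the local density approximation [3,8]. These methods do not control the wavefunction as $N\to\infty$. The orthogonality catastrophe [9] of a mobile impurity has been derived in the uniform gas, where the Bethe ansatz applies [10,11]. In a harmonic trap, the residue has been studied for one infinitely heavy impurity [12]. To our knowledge, no derivation exists for a trapped mobile impurity, or for several.

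Here we determine the ground state and its orthogonality catastrophe for every fixed $M$. We show that the impurities form a small Fermi gas in an effective oscillator, and that the surrounding sea is governed by the characteristic polynomial of a random matrix. The use of such polynomials for impenetrable particles goes back to work on the Bose gas [13]. The proofs are given in the Methods.

## Results

**The model.** We consider $N$ spin-↑ fermions at positions $x_i$ and $M$ spin-↓ fermions at positions $y_a$, and set $n=N+M$. In oscillator units,

$$
\mathcal H=\sum_i\frac{-\partial_{x_i}^2+x_i^2}{2}+\sum_a\frac{-\partial_{y_a}^2+y_a^2}{2}+g\sum_{i,a}\delta(x_i-y_a).
$$

As in Ref. [4], we first take $g\to+\infty$. We then let $N\to\infty$ at fixed $M$.

Let $\Delta(z)=\prod_{i<j}(z_j-z_i)$. The normalized ground state of $m$ identical fermions in an oscillator of frequency $\Lambda$ is

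$$
\Phi^{(m)}_\Lambda(z)=\frac{\Lambda^{m^2/4}\,\Delta(z)\,e^{-\Lambda|z|^2/2}}{\big(m!\prod_{j=0}^{m-1}\nu_j\big)^{1/2}},\qquad \nu_j=\frac{\sqrt\pi\,j!}{2^j}. \tag{1}
$$

Number all particles from left to right, and let $S=\{s_1<\dots<s_M\}$ be the ranks of the impurities. The states of the lowest TG manifold are

$$
\Psi(y,x)=\binom nM^{1/2}\Phi_1^{(n)}(y,x)\,(-1)^{s_1+\dots+s_M}\,b(S), \tag{2}
$$

with $\|\Psi\|^2=\sum_S|b(S)|^2$.

To first order in $1/g$, the spin amplitudes $(-1)^{\sum_a s_a}b(S)$ are governed by $E_0-L/g$, where $E_0$ is the TG energy and [2,3]

$$
L=\sum_{k=1}^{n-1}\alpha_k(1-\mathcal P_k),\qquad 
\alpha_k=n!\int_{z_1<\dots<z_k=z_{k+1}<\dots<z_n}\big|\partial_k\Phi^{(n)}_1\big|^2\,d^{\,n-1}z. \tag{3}
$$

Here $\mathcal P_k$ exchanges the spins of ranks $k$ and $k+1$. This established mapping is our starting point. The exact ground state is the top eigenvector of $L$. The ansatz of Ref. [4] replaces $\alpha_k$ by a multiple of $k(n-k)$.

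**Ground state in the many-body limit.** Introduce the central density $\rho$ and the rescaled rank $\eta_s$:

$$
\rho=\frac{\sqrt{2N}}{\pi},\qquad \eta_s=\frac{s-(n+1)/2}{\rho}.
$$

For $\Lambda>0$ define

$$
b_\Lambda(S)=\sqrt{M!}\;\rho^{-M/2}\,\Phi^{(M)}_\Lambda(\eta_{s_1},\dots,\eta_{s_M}). \tag{4}
$$

**Theorem 1.** *Let $\Omega=\sqrt6/\pi$. For every fixed $M$ there is $\delta>0$ such that the normalized exact ground state satisfies*

$$
\|b-b_\Omega\|=O(N^{-\delta}). \tag{5}
$$

*The joint distribution of the impurity positions converges weakly to $|\Phi_\Omega^{(M)}|^2$.*

Explicitly, the asymptotically exact amplitude is

$$
b_\Omega(S)\propto\prod_{a<a'}(s_{a'}-s_a)\,\exp\Big[-\frac{\pi\sqrt6}{4N}\sum_a\Big(s_a-\frac{n+1}2\Big)^2\Big].
$$

For one impurity, this replaces the binomial amplitude of Ref. [4]. The limiting impurity density is proportional to $e^{-\sqrt6\,y^2/\pi}$, where the ansatz gives $e^{-8y^2/\pi^2}$.

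**Accuracy of the ansatz.** We mark ansatz quantities with a tilde and put

$$
\tilde\Omega=\frac8{\pi^2},\qquad \sigma=\frac{2\sqrt{\Omega\tilde\Omega}}{\Omega+\tilde\Omega},\qquad \sqrt\sigma\approx0.999906 .
$$

**Theorem 2.** *For every fixed $M$, the exact and ansatz ground states satisfy*

$$
\lim_{N\to\infty}|\langle\Psi|\tilde\Psi\rangle|=\sigma^{M^2/2}. \tag{6}
$$

*For $M=1$ and every fixed $m$, the $m$-th excited states of the manifold satisfy*

$$
\lim_{N\to\infty}|\langle\Psi_m|\tilde\Psi_m\rangle|=\sqrt\sigma\,|P_m(\sigma)|, \tag{7}
$$

*where $P_m$ is the Legendre polynomial.*

Equation (6) gives the exact value of the overlap extrapolated in Ref. [4]. It is close to one because $(\Omega/\tilde\Omega)^2=3\pi^2/32\approx0.925$. This accuracy does not extend over the whole manifold, since $P_m(\sigma)\to0$ as $m\to\infty$.

**The orthogonality catastrophe.** Let $Z=|\langle\Phi_1^{(M)}\Phi_1^{(N)}|\Psi\rangle|^2$ be the squared overlap of the non-interacting and TG ground states. For $M=1$ this is the quasiparticle residue.

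**Theorem 3.** *For every fixed $M\ge1$,*

$$
Z=c_M\,N^{-M(M+1)/4}\,[1+o(1)], \tag{8}
$$

*where, with $G$ the Barnes function,*

$$
c_M=\left(\frac{G(3/2)^4}{\sqrt2}\right)^{M}
\left(\frac{2\sqrt\Omega}{1+\Omega}\right)^{M^2}
\left(\frac{2}{1+\Omega}\right)^{M(M-1)/4}
\prod_{j=1}^M\left[\frac{\Gamma(1+5j/4)}{j!\,\Gamma(9/4)}\right]^2. \tag{9}
$$

Using $G(3/2)\approx1.06922$, we find $Z\simeq0.917\,N^{-1/2}$ for one impurity and $Z\simeq1.89\,N^{-3/2}$ for two. The first result proves the power law suggested in Ref. [4] and replaces its fitted prefactor by the exact one.

The exponent has a simple interpretation. The impurity cloud has size of order one. This is the geometric mean of the particle spacing $N^{-1/2}$ and the size $N^{1/2}$ of the sea. Density waves shorter than the cloud see $M$ separate scatterers and contribute $N^{-M/4}$. Longer waves see one scatterer with $M$ times the phase shift and contribute $N^{-M^2/4}$.

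**Radio-frequency spectroscopy.** Let $W_j$ be the weight of $\Psi$ in the non-interacting level $j$ quanta above the non-interacting ground state, so that $W_0=Z$. This is the energy distribution after the interaction is suddenly switched off. For $M=1$, the $W_j$ are the peak weights in direct radio-frequency spectroscopy [4]. Define

$$
f(y)=|\Delta(y)|^{1/2}\,\Phi^{(M)}_\Omega(y). \tag{10}
$$

**Theorem 4.** *For fixed $M$ and $j$, the limit $w_j=\lim_{N\to\infty}W_j/Z$ exists, and*

$$
\sum_{j\ge0}w_jq^j=(1-q^2)^{-M^2/2}\sum_u q^{e_u}\frac{|\langle u|f\rangle|^2}{|\langle\Phi_1^{(M)}|f\rangle|^2}. \tag{11}
$$

*Here $u$ runs over the $M$-fermion Slater eigenstates of the trap, and $e_u$ is the excitation energy of $u$. For one impurity,*

$$
\sum_{j\ge0}w_jq^j=\frac1{\sqrt{(1-q^2)(1-\tau^2q^2)}},\qquad \tau=\frac{\pi-\sqrt6}{\pi+\sqrt6}. \tag{12}
$$

The first two sidebands have relative weights $w_2\approx0.508$ and $w_4\approx0.379$. Equation (12) also gives $w_{2l}\sim[\pi l(1-\tau^2)]^{-1/2}$ at large $l$, which is a discrete Fermi-edge singularity. The first factor in Eq. (11) describes a coherent state of density waves, as in the treatment of the x-ray edge by Schotte and Schotte [14].

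## Discussion

We have replaced the strong-coupling ansatz by a wavefunction that is provably exact in the many-body limit, for any fixed number of impurities. This determines the limiting error of the ansatz, the exponent and prefactor of the orthogonality catastrophe, and the spectrum near threshold. Equation (11) separates the response of the Fermi sea from the recoil of the impurities, which enters through the single function $f$.

Our results are asymptotic and give no numerical error bars at a specified small $N$. They also rely on the order of limits. Finite $g/\sqrt N$, and a number of impurities that grows with $N$, remain open here. In the latter case the size of the impurity cloud changes, and our interpretation of Eq. (8) suggests that the form of the exponent changes too.

## Methods

Constants $C,c>0$ may depend on $M$ and on other fixed parameters, but not on $N$. The exponent $\delta>0$ may decrease from line to line. We call a quantity *negligible* if it is $O(N^{-r})$ for every $r$.

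**Random-matrix input.** The function $|\Phi_1^{(m)}|^2$ is the eigenvalue density of the Gaussian unitary ensemble. Write $\rho_m(t)=\pi^{-1}(2m-t^2)_+^{1/2}$. We use two known results.

*Rigidity* (Ref. [15], Theorem 2.2). Order the points as $z_1<\dots<z_m$, and define $\bar z_k\le\sqrt{2m}$ by $\int_{-\infty}^{\bar z_k}\rho_m=k$. For each $\varepsilon>0$, except with probability $O(m^{-r})$ for every $r$,

$$
|z_k-\bar z_k|\le m^{-1/6+\varepsilon}\min(k,m+1-k)^{-1/3}\quad\text{for all }k. \tag{13}
$$

*Fisher–Hartwig asymptotics.* Let $\mathbb E$ denote the average over $|\Phi_1^{(N)}(x)|^2$, and let $D(y)=\prod_i(y-x_i)$. With $T_k$ the Chebyshev polynomials, set

$$
\xi_k=\frac2{\sqrt k}\Big[\sum_iT_k\Big(\frac{x_i}{\sqrt{2N}}\Big)-\int T_k\Big(\frac t{\sqrt{2N}}\Big)\rho_N(t)\,dt\Big],\qquad k\ge1.
$$

Define $\xi_k'$ in the same way, after multiplying $T_k$ by a fixed smooth, compactly supported cutoff equal to one near $[-1,1]$.

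Fix exponents $\gamma_1,\dots,\gamma_J>0$ and finitely many real numbers $\theta_k$. Then, uniformly for $|y_j|\le\log N$ with mutual distances at least $N^{-1/4}$,

$$
\begin{aligned}
\mathbb E\Big[e^{\sum_k\theta_k\xi'_k}\prod_j|D(y_j)|^{\gamma_j}\Big]
={}&[1+o(1)]\;e^{\sum_k(\theta_k^2/2+\theta_k\mu_k)}\prod_{j<j'}\Big(\sqrt{\tfrac2N}\,|y_j-y_{j'}|\Big)^{-\gamma_j\gamma_{j'}/2}\\
&\times\prod_j\frac{G(1+\gamma_j/2)^2}{G(1+\gamma_j)}(2N)^{\gamma_j^2/4}\Big(\frac N{2e}\Big)^{\gamma_jN/2}e^{\gamma_jy_j^2/2},
\end{aligned} \tag{14}
$$

where $\mu_k=-k^{-1/2}T_k(0)\sum_j\gamma_j$.

This is the single-time case without jumps of Theorem 1.4 of Keles [16], with his spectral parameters $E_j=y_j\sqrt{2/N}$. For macroscopically separated points it goes back to Krasovsky [17] and to Berestycki, Webb and Wong [18]. Theorem 3 needs only $\theta_k=0$.

With no factors $D$, Eq. (14) is the central limit theorem for linear statistics [19]. On the event (13) we have $\xi_k=\xi_k'$ for large $N$, and all moments of $\xi_k$ are polynomially bounded in $N$. Hence under $\mathbb E$ the $\xi_k$ converge, with all moments, to independent standard normal variables.

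**Exchange constants near the trap center.** Set $\alpha_0=\alpha_n=0$. We first relate the $\alpha_k$ to mean particle positions by Rellich's integration by parts [20].

The function $\varphi=\sqrt{n!}\,\Phi_1^{(n)}$ is normalized on the chamber $z_1<\dots<z_n$ and vanishes on its walls. Multiply its Schrödinger equation by $2\partial_k\varphi$ and integrate over the chamber. Since $\nabla\varphi$ is normal to the walls,

$$
-\tfrac12\oint|\nabla\varphi|^2\,\hat n_k\,dS=\int z_k\,\varphi^2\,dz\equiv\langle z_k\rangle ,
$$

where $\hat n$ is the outward normal.

On the wall $z_k=z_{k+1}$ we have $|\nabla\varphi|^2=2(\partial_k\varphi)^2$, $\hat n_k=1/\sqrt2$ and $dS=\sqrt2\,d^{\,n-1}z$. The wall $z_{k-1}=z_k$ enters with the opposite sign, and no other wall contributes. Therefore

$$
\alpha_k-\alpha_{k-1}=-\langle z_k\rangle. \tag{15}
$$

Since $\langle z_k\rangle$ increases with $k$, the sequence $\alpha_k$ is concave. It is symmetric by parity, so its maximum is $\alpha_*=\alpha_{\lfloor n/2\rfloor}$.

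We now apply Eq. (13). Its exceptional event contributes negligibly to $\langle z_k\rangle$, by the Cauchy–Schwarz inequality and $\sum_k\langle z_k^2\rangle=n^2/2$. Summing Eq. (15) up to the center gives

$$
\alpha_*=\int_0^\infty t\,\rho_n(t)\,dt+O(N^{1/2+\varepsilon})=\frac{(2n)^{3/2}}{3\pi}+O(N^{1/2+\varepsilon}).
$$

For $|\eta_k|\le2\log N$, Eq. (13) also gives $\langle z_k\rangle=\eta_k+O(N^{-1/2+\varepsilon})$. Put $t_k=(k-n/2)/\rho$, so that $\eta_k=\rho(t_k^2-t_{k-1}^2)/2$. Summing Eq. (15) outward from the center yields, uniformly for $|t_k|\le\log N$,

$$
\frac{\alpha_*}{\rho^3}=A+O(N^{-\delta}),\qquad
\frac{\alpha_*-\alpha_k}{\rho}=Bt_k^2+O(N^{-\delta}),\qquad
\alpha_k-\alpha_{k-1}=O(\log N), \tag{16}
$$

with $A=\pi^2/3$ and $B=1/2$. These are the values suggested by the local density approximation [3,8].

The ansatz couplings may be normalized as $k(n-k)/\rho$. They are also concave and symmetric, and they satisfy Eq. (16) with $A=\pi^4/16$ and $B=1$. The next two paragraphs use only these properties and so apply to both chains. We write $\Lambda=2\sqrt{B/A}$, which equals $\Omega$ for the exact chain and $\tilde\Omega$ for the ansatz.

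**One impurity on the chain.** For $M=1$, the operator $h=4\alpha_*-L$ acts on the amplitudes $b$ as

$$
(hb)_s=\alpha_{s-1}(b_s-b_{s-1})+\alpha_s(b_s-b_{s+1})+V_sb_s,
$$

with $V_s=4\alpha_*-2\alpha_{s-1}-2\alpha_s\ge0$.

Let $\phi_m^\Lambda$ be the normalized eigenfunctions of $-A\partial_y^2+4By^2$. Their eigenvalues are $\epsilon_m=2\sqrt{AB}\,(2m+1)$. The sampled vectors $v^m_s=\rho^{-1/2}\phi_m^\Lambda(\eta_s)$ are orthonormal up to $O(1/\rho)$.

Write the kinetic part of $hb$ as

$$
\alpha_s(2b_s-b_{s-1}-b_{s+1})+(\alpha_{s-1}-\alpha_s)(b_s-b_{s-1}).
$$

Taylor expansion and Eq. (16) then give, for fixed $m$,

$$
\|(h/\rho-\epsilon_m)v^m\|=O(N^{-\delta}). \tag{17}
$$

The sites outside the range of Eq. (16) contribute negligibly, because $\phi_m^\Lambda$ has Gaussian decay and $\alpha_k\le\alpha_*$.

We must also exclude additional low eigenvalues. Take the lowest $m+1$ orthonormal eigenvectors of $h$. By Eq. (17) and the min–max principle, each has

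$$
\sum_k\alpha_k(b_k-b_{k+1})^2+\sum_sV_sb_s^2\le C\rho .
$$

The first sum bounds the $H^1$ norm of the linear interpolation of $\rho^{1/2}b_s$ on every bounded interval of $\eta$. By concavity and Eq. (16), $V_s\ge3B\rho R^2$ for $|\eta_s|\ge R$, for each fixed $R$ and large $N$. The second sum therefore bounds the weight outside $[-R,R]$ by $C/R^2$.

It follows that every subsequence has a further subsequence along which the eigenvalues of $h/\rho$ converge and the rescaled eigenvectors converge to orthonormal functions in $L^2(\mathbb R)$. Testing against smooth compactly supported functions, with the same Taylor expansion, shows that these limits are oscillator eigenfunctions. The $m$-th eigenvalue of $h/\rho$ thus has lower limit at least $\epsilon_m$. By Eq. (17), its upper limit is at most $\epsilon_m$.

The low eigenvalues of $h/\rho$ are consequently separated by gaps bounded away from zero. Equation (17) now implies that the $m$-th eigenvalue is $\epsilon_m+O(N^{-\delta})$, and that its eigenvector is $v^m+O(N^{-\delta})$ in norm, up to sign.

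**Several impurities: proof of Theorem 1.** Identify $b(S)$ with an antisymmetric function of $M$ sites. Nearest-neighbor hops preserve the order of the impurities. The diagonal part of $1-\mathcal P_k$ is $o_k+o_{k+1}-2o_ko_{k+1}$, where $o_k$ is the impurity occupation of site $k$. Hence

$$
K\equiv4M\alpha_*-L=\sum_{a=1}^Mh^{(a)}+U,\qquad U=2\sum_k\alpha_k\,o_ko_{k+1}\ge0 . \tag{18}
$$

In the basis of sets $S$, the matrix $K$ is irreducible and has non-positive off-diagonal elements. Its ground state $b$ is therefore unique and positive.

The trial state $b_\Lambda$ is the Slater determinant of $v^0,\dots,v^{M-1}$. When two impurities occupy adjacent sites, the factor $\Delta$ in Eq. (4) gives

$$
|b_\Lambda(S)|\le C\rho^{-M/2-1}e^{-c\sum_a\eta_{s_a}^2}.
$$

The total weight of such configurations is $O(\rho^{-3})$. Since $\alpha_*=O(\rho^3)$, we obtain $\langle b_\Lambda|U|b_\Lambda\rangle=O(1)$.

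Let $E_{\rm f}$ be the ground-state energy of $\sum_ah^{(a)}$ on antisymmetric functions. Using $U\ge0$ and the one-impurity results,

$$
\Big\langle b\Big|\sum_ah^{(a)}\Big|b\Big\rangle\le\langle b|K|b\rangle\le\frac{\langle b_\Lambda|K|b_\Lambda\rangle}{\|b_\Lambda\|^2}\le E_{\rm f}+O(\rho N^{-\delta}).
$$

The gap above $E_{\rm f}$ is at least $c\rho$. Thus $b$ lies within $O(N^{-\delta/2})$ of the free ground state, which lies within $O(N^{-\delta})$ of $b_\Lambda$. Positivity fixes the sign. This proves Eq. (5), and its analogue for the ansatz with $\tilde\Omega$ in place of $\Omega$.

Under $|\Psi|^2$, the ordered positions $z_1<\dots<z_n$ are independent of $S$ and obey Eq. (13). The impurity positions $z_{s_a}$ therefore differ from $\eta_{s_a}$ by $o(1)$ in probability. Together with Eq. (5), this gives their limiting distribution. ∎

**Overlaps with the ansatz: proof of Theorem 2.** By the preceding results, the ground-state overlap converges to $\langle\Phi^{(M)}_\Omega|\Phi^{(M)}_{\tilde\Omega}\rangle$. Rescaling the integration variables in Eq. (1) shows that this equals $\sigma^{M^2/2}$.

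For one impurity, the excited-state overlaps converge in modulus to $|\langle\phi_m^\Omega|\phi_m^{\tilde\Omega}\rangle|$. Mehler's formula and one Gaussian integral give

$$
\sum_mq^m\langle\phi_m^\Omega|\phi_m^{\tilde\Omega}\rangle=\frac{\sqrt\sigma}{\sqrt{1-2\sigma q+q^2}} .
$$

This is $\sqrt\sigma$ times the generating function of $P_m(\sigma)$. ∎

**Overlaps with non-interacting states.** Theorem 1 cannot simply be inserted into $Z$, because its error may exceed the overlap we seek. We need the following finer statement.

**Lemma.** *Let $u(y)$ be an $M$-fermion Slater eigenstate of the trap. Let $p$ be a fixed real polynomial in finitely many $\xi_k$, and put $\chi=u\,p(\xi)\,\Phi_1^{(N)}$. With a suitable overall sign of $\Psi$,*

$$
\frac{\langle\chi|\Psi\rangle}{\zeta_N}\longrightarrow\langle u|f\rangle\,\bar p,\qquad 
\zeta_N=G(3/2)^{2M}(2N)^{-M/4}(N/2)^{-M(M-1)/8}. \tag{19}
$$

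*Here $\bar p$ is the average of $p$ over independent normal variables with unit variance and means $\mu_k=-MT_k(0)/\sqrt k$.*

*Proof.* Up to a constant sign, $\Delta(y,x)=\Delta(y)\Delta(x)\prod_aD(y_a)$. The sign of $\prod_aD(y_a)$ is a constant times $(-1)^{\sum_as_a}$, so it cancels the alternating sign in Eq. (2).

Let $\mathbb E_y$ be the average with probability density proportional to $|\Phi_1^{(N)}(x)|^2\prod_a|D(y_a)|$. Put $\hat b=\rho^{M/2}b/\sqrt{M!}$. Equations (1) and (2) give the exact formula

$$
\langle\chi|\Psi\rangle=\int d^My\;u(y)\,F_N(y)\,\mathbb E_y\big[p\,\hat b(S)\big], \tag{20}
$$

where

$$
F_N(y)=\rho^{-M/2}\Big(\prod_{j=N}^{n-1}\nu_j\Big)^{-1/2}\Delta(y)\,e^{-|y|^2/2}\;\mathbb E\prod_a|D(y_a)| .
$$

*Step 1: pointwise limit.* Stirling's formula gives $\nu_{N+j}\sim\pi\sqrt{2N}\,(N/2e)^N(N/2)^j$. For fixed distinct $y_a$, Eq. (14) with all $\gamma_a=1$ then yields

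$$
F_N(y)/\zeta_N\longrightarrow\Delta(y)\,|\Delta(y)|^{-1/2}. \tag{21}
$$

It also gives convergence of the Laplace transforms of $\xi'$ under $\mathbb E_y$ at all real arguments. Hence $\mathbb E_y[p(\xi')]\to\bar p$.

*Step 2: a bound valid when impurities collide.* We claim that, throughout the box $\mathcal B=[-\log N,\log N]^M$,

$$
|F_N(y)|\;\mathbb E_y|p(\xi')|\le C\zeta_N\prod_{a<a'}\big(1+|y_a-y_{a'}|\big)^{1/2}. \tag{22}
$$

Group the $y_a$ into clusters by linking points closer than $d=N^{-1/4}$. Each cluster has diameter at most $Md$, and different clusters are at least $d$ apart. Put $Q(y)=|D(y)|e^{-y^2/2}$. For a cluster of $m$ points, the arithmetic–geometric mean inequality gives

$$
\prod_{a\in\text{cluster}}Q(y_a)\le\frac1m\sum_{a\in\text{cluster}}Q(y_a)^m .
$$

Also $|p(\xi')|\le C\sum_k(e^{\xi_k'}+e^{-\xi'_k})$, with a finite sum over $k$. We can therefore apply Eq. (14) with one representative point per cluster, taking the cluster sizes as exponents.

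Compare the result with the powers of $N$ for $M$ separated points. Each pair within a cluster produces an extra factor $N^{1/4}$. Each pair in different clusters produces at most $C|y_a-y_{a'}|^{-1/2}$, since its distance is comparable to that of the two representatives.

Now multiply by $|\Delta(y)|$. A pair within a cluster contributes at most $N^{1/4}Md=M$. Any other pair contributes at most $C|y_a-y_{a'}|^{1/2}$. This proves Eq. (22).

*Step 3: removing atypical configurations.* Let $\mathcal G$ be the event (13) for the $N$ majority particles, with $\varepsilon<\delta/M$ and $\delta$ as in Eq. (5). The norm of $\chi$ restricted to the complement of $\mathcal B\times\mathcal G$ is negligible. Since $\|\Psi\|=1$, we may restrict Eq. (20) to $\mathcal B\times\mathcal G$. There $\xi=\xi'$.

On this set, the number of $x_i$ to the left of $y_a$ is $N/2+\rho y_a+O(N^\varepsilon)$. Labelling the impurities in increasing order, we obtain

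$$
|\eta_{s_a}-y_a|\le\ell\equiv CN^{-1/2+\varepsilon}. \tag{23}
$$

For fixed distinct $y_a$, the complement of $\mathcal G$ also has negligible probability under $\mathbb E_y$. Indeed, by the Cauchy–Schwarz inequality, this probability is at most the square root of its probability under $\mathbb E$, multiplied by

$$
\frac{\big(\mathbb E\prod_a|D(y_a)|^2\big)^{1/2}}{\mathbb E\prod_a|D(y_a)|}.
$$

This ratio grows only polynomially, by Eq. (14). Since $\xi'_k=O(N)$, it follows that $\mathbb E_y[1_{\mathcal G}\,p]\to\bar p$.

*Step 4: replacing the spin state.* Let $\mathcal S(y)$ be the collection of sets $S$ that satisfy Eq. (23). By Eq. (22), replacing $b$ by $b_\Omega$ changes the restricted integral by at most

$$
C\zeta_N\int d^My\;|u(y)|\prod_{a<a'}\big(1+|y_a-y_{a'}|\big)^{1/2}\max_{S\in\mathcal S(y)}|\hat b(S)-\hat b_\Omega(S)| .
$$

Apply the Cauchy–Schwarz inequality in $y$, and bound the squared maximum by the sum of squares over $\mathcal S(y)$. Each $S$ belongs to $\mathcal S(y)$ on a volume at most $C\ell^M$. The change is therefore at most

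$$
C\zeta_N(\ell\rho)^{M/2}\,\|b-b_\Omega\|=O\big(\zeta_NN^{M\varepsilon/2-\delta}\big)=o(\zeta_N).
$$

Finally, $\hat b_\Omega(S)=|\Phi_\Omega^{(M)}(\eta_{s_1},\dots,\eta_{s_M})|$ is bounded, and by Eq. (23) it equals $|\Phi_\Omega^{(M)}(y)|+O(\ell)$. Equation (22) and the Gaussian decay of $u$ allow dominated convergence. Since $\Delta|\Delta|^{-1/2}|\Phi_\Omega^{(M)}|=f$, Eq. (21) and Step 3 give Eq. (19). ∎

**The residue: proof of Theorem 3.** Take $u=\Phi_1^{(M)}$ and $p=1$ in the Lemma. Then $Z\sim\zeta_N^2\langle\Phi_1^{(M)}|f\rangle^2$. The remaining overlap follows from Mehta's integral [21],

$$
\int_{\mathbb R^M}|\Delta(y)|^\beta e^{-\lambda|y|^2/2}\,d^My=(2\pi)^{M/2}\lambda^{-M/2-\beta M(M-1)/4}\prod_{j=1}^M\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)} .
$$

With $\beta=5/2$ and $\lambda=1+\Omega$, we obtain

$$
\langle\Phi_1^{(M)}|f\rangle=\Big(\frac{2\sqrt\Omega}{1+\Omega}\Big)^{M^2/2}(1+\Omega)^{-M(M-1)/8}\prod_{j=1}^M\frac{\Gamma(1+5j/4)}{j!\,\Gamma(9/4)} .
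$$

Squaring and multiplying by $\zeta_N^2$ gives Eqs. (8) and (9). ∎

**Sideband weights: proof of Theorem 4.** For $N\ge e$, the majority states with excitation energy at most $e$ are exactly $\Phi_1^{(N)}$ times the symmetric polynomials of degree at most $e$. These are the polynomials in the $\xi_k$ of weighted degree at most $e$, where $\xi_k$ has weight $k$.

The non-interacting levels up to $j$ are therefore spanned by the finite family

$$
\chi_{u,\mathbf m}=u\,\Phi_1^{(N)}\prod_k\frac{\mathrm{He}_{m_k}(\xi_k)}{\sqrt{m_k!}},\qquad e_u+\sum_kk\,m_k\le j .
$$

Here $\mathrm{He}_m$ are the monic Hermite polynomials for the standard normal distribution. By the moment convergence noted after Eq. (14), the Gram matrix of this family tends to the identity.

The average of $\mathrm{He}_m$ over a normal variable with mean $\mu$ and unit variance is $\mu^m$. The Lemma thus gives

$$
\zeta_N^{-2}\sum_{i\le j}W_i\longrightarrow\sum_{e_u+\sum_kkm_k\le j}|\langle u|f\rangle|^2\prod_k\frac{\mu_k^{2m_k}}{m_k!}.
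$$

Taking differences in $j$ gives each $w_j$. Since $\mu_k^2=M^2/k$ for even $k$ and $\mu_k=0$ for odd $k$, the sum over $\mathbf m$ has generating function

$$
\exp\Big(\sum_k\mu_k^2q^k\Big)=(1-q^2)^{-M^2/2}.
$$

This proves Eq. (11).

For $M=1$ we have $f=\phi_0^\Omega$. Its overlaps with the odd trap states vanish. Its squared overlap with the trap state $2l$, relative to that with the state $0$, is $\binom{2l}{l}(\tau/2)^{2l}$, where $\tau=(1-\Omega)/(1+\Omega)$. These terms have generating function $(1-\tau^2q^2)^{-1/2}$, which gives Eq. (12). ∎
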